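# Extreme weights and multiplicities in the 'Spin' of an orthogonal $\mathfrak g$-module

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a reductive algebraic Lie algebra over an algebraically closed field $\Bbbk$ of characteristic zero, and $V$ an orthogonal $\mathfrak g$-module. As a $\mathfrak g$-module, the spinor module $Spin(V)$ of $\mathfrak{so}(V)$ is a multiple of a self-dual module $Spin_0(V)$ with character
$$\operatorname{ch}Spin_0(V)=\prod_{\mu\in\Delta(V)^+}(e^{\mu/2}+e^{-\mu/2})^{m(\mu)} .$$
Here $m(\mu)$ is the weight multiplicity, and $\Delta(V)^+$ contains one weight from each pair $\pm\mu\neq0$. One has $\wedge^\bullet V\simeq 2^{m(0)}\cdot Spin_0(V)^{\otimes2}$.

If $\Delta(V)^+$ is cut out by a generic dominant linear functional, then $\frac12\sum_{\Delta(V)^+}m(\mu)\mu$ is a highest weight of $Spin_0(V)$, of multiplicity one. Panyushev [Pan] calls such weights *extreme*. He calls $Spin_0(V)$ *decomposably-generated* if it has no other highest weights.

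The main result of [Pan] concerns the isotropy representation of a symmetric space (for equal rank, see also Parthasarathy [Par]). In that case $Spin_0(V)$ is decomposably-generated, hence multiplicity free, and a Casimir element acts on it by a scalar. Conjecture 7.2 of [Pan] asserts that the first property holds for no other $V$.

The conjecture is known when $Spin_0(V)$ is irreducible ([Pan, §3], [Han]) and for isotropy representations of subalgebras of maximal rank [Pan, 7.5]. For Levi subalgebras, Calvert, Nishiyama and Pandžić [CNP] recently characterized the symmetric pairs by multiplicity freeness of the spin module. I know of no other cases. In the last two results an ambient Lie algebra is given in advance, whereas in general it has to be constructed. We prove the conjecture in full, without using any classification.

**Theorem A.** *Let $V$ be a faithful orthogonal $\mathfrak g$-module with $V^{\mathfrak g}=0$, and let $r(V)$ be the number of extreme weights. The following are equivalent:*

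1. *$Spin_0(V)$ is decomposably-generated;*
2. *equality holds in the inequality $\dim(\wedge^\bullet V)^{\mathfrak g}\ge2^{m(0)}r(V)$;*
3. *the Casimir element of some non-degenerate invariant symmetric form on $\mathfrak g$ acts on $Spin_0(V)$ by a scalar;*
4. *the bracket of $\mathfrak g$ and its action on $V$ extend to a $\mathbb Z_2$-graded semisimple Lie algebra structure on $\mathfrak g\oplus V$.*

The assumptions on $V$ cost nothing, because $Spin_0(V)$ detects neither $V^{\mathfrak g}$ nor the kernel of the representation. The new implication is (1)⇒(3). We prove it by comparing the spin character with the denominator of a Kac–Moody algebra.

Multiplicity freeness alone does not characterize symmetric spaces. For irreducible $V$ we find all the exceptions. There are nineteen isolated ones and one infinite series.

**Theorem B.** *Let $V$ be a faithful irreducible orthogonal $\mathfrak g$-module. Then $Spin_0(V)$ is multiplicity free if and only if $V$ is the isotropy representation of a symmetric space or, up to an automorphism of $\mathfrak g$, occurs in Table 1.*

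**Table 1.** The non-symmetric modules with multiplicity free $Spin_0$.

| Factors | $V$ |
|---|---|
| one | $R_6,R_8,R_{10},R_{12},R_{14},R_{16}$; $\ G_7$; $\ \mathrm{spin}_7$ |
| symplectic ⊗ symplectic | $R_1\otimes R_5$, $\ R_1\otimes R_7$, $\ R_3\otimes R_3$, $\ R_3\otimes Sp_4$, $\ R_3\otimes Sp_6$ |
| orthogonal ⊗ orthogonal | $O_n\otimes R_4$ and $O_n\otimes G_7$ ($n=3,4$); $\ O_n\otimes\mathrm{spin}_7$ ($n=4$ or $n\ge3$ odd) |
| three | $O_3\otimes Sp_2\otimes Sp_4$ |

Theorem B extends the classification of irreducible co-primary modules in [Pan, §3]. It is the orthogonal counterpart of the results of Howe [Ho] and Pecher [Pe] on multiplicity free exterior algebras, and it uses their lists. The case $\mathfrak g=\mathfrak{sl}_2$ is also covered by [LST]. Orthogonal direct sums with multiplicity free $Spin_0$ are not classified here; see 6.1.

**Main notation.** $\mathfrak t$, $\Delta$, $\Delta^+$, $\rho$, $W$ have their usual meaning, and $E$ is the real span of the weight lattice. For a finite subset $I\subset E$, $|I|$ is the sum of its elements and $\#I$ is their number.

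$R_d$ is the simple $\mathfrak{sl}_2$-module of dimension $d+1$, and $\langle a,b,\dots\rangle=R_a\oplus R_b\oplus\cdots$. The tautological modules of $\mathfrak{so}_n$ and $\mathfrak{sp}_{2n}$ are $O_n$ and $Sp_{2n}$. A spin or half-spin module of $\mathfrak{so}_N$ is written $\mathrm{spin}_N$, and $G_7$ is the 7-dimensional module of $\mathbf G_2$. In Table 1 and similar products, each factor carries its own Lie algebra.

## 1. The Newton polytope of the spin character

Let $n_\lambda$ be the multiplicity of the simple module $V_\lambda$ in $Spin_0(V)$. By Weyl's formula,
$$F:=\prod_{\alpha\in\Delta^+}(e^{\alpha/2}-e^{-\alpha/2})\cdot\operatorname{ch}Spin_0(V)=\sum_\lambda n_\lambda\sum_{w\in W}\varepsilon(w)e^{w(\lambda+\rho)} .$$
Let $\mathcal M$ be the multiset consisting of the roots and the non-zero weights of $V$. The hyperplanes $\ker\mu$, $\mu\in\mathcal M$, cut $E^*$ into *chambers*. For a chamber $C$, let $v_C$ be half the sum of the elements of $\mathcal M$ that are positive on $C$. The Newton polytope of $F$ is a Minkowski sum of segments, and its vertices are the $v_C$.

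Say that $F$ is *convex* if every point of its support is a vertex of its Newton polytope.

**1.1 Lemma.** *$Spin_0(V)$ is decomposably-generated if and only if $F$ is convex. It is multiplicity free if and only if all coefficients of $F$ are $0$ or $\pm1$.*

*Proof.* We have $v_{wC}=wv_C$. For dominant $C$, the weight $v_C-\rho$ is the corresponding extreme weight. Now use the expansion of $F$. □

For a subspace $P\subset E$, put $\mathfrak g_P=\mathfrak t\oplus\bigoplus_{\alpha\in P}\mathfrak g^\alpha$ and $V_P=\bigoplus_{\mu\in P}V^\mu$. Let $F_P$ be the analogue of $F$ for $(\mathfrak g_P,V_P)$. Take $\xi\in E^*$ vanishing on $P$ and on no element of $\mathcal M\setminus P$. The terms of $F$ on which $\xi$ is maximal form $\pm F_P$ times a monomial. Hence **both properties in Lemma 1.1 pass from $F$ to $F_P$.**

Until the end of Section 2, $V$ is faithful and $F$ is convex. If a line $L$ meets $\mathcal M$, then $F_L$ has just two terms:
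$$F_L=\pm(e^{\gamma/2}-c_\gamma e^{-\gamma/2}),\qquad \gamma\in L,\quad c_\gamma=c_{-\gamma}=\pm1 .$$
Let $\Sigma$ be the set of all these $\pm\gamma$. It is $W$-stable, spans $E$, and defines the same chambers as $\mathcal M$. If $L$ contains no root, there is no cancellation in $F_L$. Then $F_L$ has a single factor, and $\gamma$ is a weight of $V$.

Fix a chamber $C$, and let $\Sigma^+$ be the part of $\Sigma$ that is positive on $C$. Writing $x^\zeta=e^{-\zeta}$, we have
$$f:=\pm e^{-v_C}F=\prod_{\gamma\in\Sigma^+}(1-c_\gamma x^\gamma).$$
Call $I\subset\Sigma^+$ *separated* if it consists of the elements that are negative on some chamber $C'$. Then $|I|=v_C-v_{C'}$. No other subset of $\Sigma^+$ has the same sum, as one sees by evaluating at a point of $C'$. By convexity, the exponents occurring in $f$ are exactly the sums of the separated sets.

Let $\Pi$ be the set of $\gamma\in\Sigma^+$ such that $\{\gamma\}$ is separated, that is, $\ker\gamma$ is a wall of $C$.

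**1.2 Lemma.** *If $\gamma\in\Sigma^+\setminus\Pi$, then $x^\gamma$ does not occur in $f$. Every element of $\Sigma^+$ is a sum of elements of $\Pi$.*

*Proof.* If $x^\gamma$ occurs, then $\gamma=|I|$ with $I$ separated, and uniqueness gives $I=\{\gamma\}$. Thus for $\gamma\notin\Pi$ the term $-c_\gamma x^\gamma$ must cancel, so $\gamma$ is a sum of at least two elements of $\Sigma^+$. Induct on the value of $\gamma$ at a point of $C$. □

The same proof applies to $\Sigma\cap P$, for any subspace $P$ and any chamber of $\Sigma\cap P$.

**1.3 Lemma.** *If $\gamma\in\Sigma^+$ is a positive linear combination of two distinct elements of $\Sigma^+$, then it is a sum of two distinct elements of $\Sigma^+$.*

*Proof.* Let $P$ be the plane in question. List $\Sigma^+\cap P$ in angular order as $\gamma_1,\dots,\gamma_n$. The pairs $(\gamma_1,\gamma_n)$ and $(\gamma_{i+1},-\gamma_i)$ give the walls of chambers of $\Sigma\cap P$. By Lemma 1.2, each pair is a basis of the lattice generated by $\Sigma\cap P$. Hence $\gamma_{i-1}+\gamma_{i+1}=k_i\gamma_i$ for $1<i<n$, with positive integers $k_i$.

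If $n>2$, take the first $\gamma_i$ of maximal height with respect to $(\gamma_1,\gamma_n)$. Then $1<i<n$ and $k_i<2$, so $\gamma_i=\gamma_{i-1}+\gamma_{i+1}$. After deleting $\gamma_i$, consecutive vectors still form bases. Repeat until only $\gamma_1,\gamma_n$ remain. □

The next statement uses the module structure, and not only the shape of $F$.

**1.4 Proposition.** *Every $\gamma\in\Sigma^+\setminus\Pi$ is a sum of two distinct elements of $\Sigma^+$.*

*Proof.* Suppose $\gamma\in\Sigma^+$ is not such a sum. By Lemma 1.3 it is not a positive combination of two distinct elements of $\Sigma^+$. We show that $\gamma\in\Pi$. Choose $\Delta^+$ so that $C$ is dominant.

Suppose first that $\gamma$ is a positive multiple of a root $\alpha$. If $\delta\in\Sigma^+\setminus\{\gamma\}$ and $s_\alpha\delta\notin\Sigma^+$, then $\delta+(-s_\alpha\delta)$ is a positive multiple of $\gamma$, which is excluded. So $s_\alpha$ permutes $\Sigma^+\setminus\{\gamma\}$, and the chamber $s_\alpha C$ separates $\{\gamma\}$.

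Otherwise $\gamma$ is a weight of $V$. Let $s\in Spin(V)$ be a non-zero vector of weight $\Lambda=v_C-\rho$. This weight is maximal on $C$, so $s$ is annihilated by all vectors of positive weight in $\mathfrak g$ and in $V$; the latter act by Clifford multiplication. Take $u\in V^{-\gamma}$ and $u'\in V^\gamma$ with $uu'+u'u=1$. Then $u'us=s$, so $us\ne0$.

For a positive root vector $X_\alpha$ we have $X_\alpha(us)=(X_\alpha\cdot u)s$. The weight $\alpha-\gamma$ of $X_\alpha\cdot u$ is non-zero. It is not a negative weight $-\mu$ of $V$, since then $\gamma=\alpha+\mu$ with $\alpha,\mu$ positive and non-proportional. Hence $X_\alpha(us)=0$. Thus $\Lambda-\gamma$ is a highest weight, $x^\gamma$ occurs in $f$, and $\gamma\in\Pi$ by Lemma 1.2. □

**1.5 Example.** Aoki and Kawanoue [AK] proved that a product of binomials $1-e^\gamma$ supported on a *sphere* is a Weyl denominator. We borrow from them the use of the fact that a line meets the support at most twice. Convexity alone is not enough, however. The product $(1-x)(1-y)(1-z)(1+xyz)$ has 14 terms, which sit at the vertices of a rhombic dodecahedron. Proposition 1.4 rules out such configurations.

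## 2. Recovering a root system

We first recall some facts on Kac–Moody algebras. Let $A=(a_{ij})$ be any generalized Cartan matrix, not necessarily symmetrizable. Consider the Kac–Moody algebra defined by the Serre relations, with simple roots $\beta_i$, positive roots $\Delta_A^+$ and Weyl group $W_A$. Put $N(w)=\Delta^+_A\cap w(-\Delta_A^+)$.

The Weyl–Kac denominator identity, proved in this generality by Kumar and Mathieu [Ku, Theorem 8.3.1], states that
$$D:=\prod_{\varphi\in\Delta_A^+}(1-x^\varphi)^{\operatorname{mult}\varphi}=\sum_{w\in W_A}(-1)^{l(w)}x^{|N(w)|}.$$
We also need three elementary facts.

- **(K1)** For $i\ne j$, the vector $\beta_j+k\beta_i$ is a root if and only if $0\le k\le-a_{ij}$.
- **(K2)** A non-simple positive root is a sum of two positive roots. Unless it has the form $\beta_j+k\beta_i$, both summands can be chosen different from a given $\beta_i$. Indeed, the positive root spaces other than that of $\beta_i$ are generated by the elements $(\operatorname{ad}e_i)^ke_j$, $j\ne i$.
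- **(K3)** If $J\subset\Delta_A^+$ and $|J|=|N(w)|$, then $J=N(w)$; apply the functional $\operatorname{ht}\circ\, w^{-1}$. In particular, no non-simple root has the form $|N(w)|$.

The following lemma is standard.

**2.1 Lemma.** *Let $I\subset\Delta_A^+$ be finite, and suppose that:*

(a) *if a root is the sum of two distinct elements of $I$, then it lies in $I$;*

(b) *if $\varphi,\psi\in\Delta_A^+$ and $\varphi+\psi\in I$, then $\varphi\in I$ or $\psi\in I$.*

*Then $I=N(w)$ for some $w$.*

*Proof.* If $I\neq\varnothing$, then (b) and (K2) show that $I$ contains some $\beta_i$. The set $I'=s_i(I\setminus\{\beta_i\})$ satisfies (a). It clearly satisfies (b) when $\varphi,\psi\ne\beta_i$. If $\varphi+\beta_i\in I'$, then $s_i\varphi=s_i(\varphi+\beta_i)+\beta_i\in I$ by (a), so $\varphi\in I'$. By induction $I'=N(w')$, and then $I=N(s_iw')$. □

**2.2 Theorem.** *If $V$ is faithful and $F$ is convex, then $\Sigma$ is a root system, and the support of $F$ is a single orbit of its Weyl group.*

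*Proof.* Every essential central arrangement of real hyperplanes has a simplicial chamber [Sh]. Take $C$ to be one. Then $\Pi=\{\beta_1,\dots,\beta_l\}$ is a basis of $E$. By Lemma 1.2, $f$ is a polynomial in the variables $x_i=x^{\beta_i}$. Changing the signs of some variables, we may assume that all $c_{\beta_i}=1$. Put $c_\zeta=0$ for $\zeta\notin\Sigma^+$.

For $i\ne j$, the terms of $f$ of the form $x_jx_i^k$ add up to
$$-x_j(1-x_i)\sum_{k\ge0}c_{\beta_j+k\beta_i}x_i^k .$$
Their exponents lie on a line, so there are at most two of them. The expression must therefore equal $-x_j(1-x_i^{1-a_{ij}})$ for an integer $a_{ij}\le0$. Consequently
$$\beta_j+k\beta_i\in\Sigma\iff0\le k\le-a_{ij}.\tag{2.3}$$
In particular, $a_{ij}=0$ if and only if $a_{ji}=0$. With $a_{ii}=2$ we obtain a generalized Cartan matrix $A$. We regard $\Delta_A^+$ as a subset of $E$.

We claim that $c_\zeta=\operatorname{mult}\zeta$ for every non-zero $\zeta\in\mathbb N\Pi$. This is clear in height one. Let $\operatorname{ht}\zeta\ge2$, and assume the claim in smaller heights. Then $f$ and $D$ have the same factors in those heights, so
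$$[x^\zeta]f+c_\zeta=[x^\zeta]D+\operatorname{mult}\zeta .$$
There is nothing to prove if $\zeta\notin\Sigma^+\cup\Delta_A^+$. Otherwise it suffices to show that both coefficients $[x^\zeta]f$ and $[x^\zeta]D$ vanish.

*Let $\zeta\in\Sigma^+$.* Then $[x^\zeta]f=0$ by Lemma 1.2. By Proposition 1.4, $\zeta=\gamma+\delta$ with distinct $\gamma,\delta\in\Sigma^+$. By induction, $\gamma,\delta\in\Delta_A^+$. If $\zeta=|N(w)|$, then $N(w)=\{\gamma,\delta\}$ by (K3). So $w=s_is_j$ and $\zeta=\beta_j+(1-a_{ij})\beta_i$, contrary to (2.3). Hence $[x^\zeta]D=0$.

*Let $\zeta\in\Delta_A^+$.* Then $[x^\zeta]D=0$ by (K3). Suppose that $[x^\zeta]f\ne0$, so that $\zeta=|I|$ with $I$ separated and $\#I\ge2$. By induction $I\subset\Delta_A^+$. Moreover, $I$ satisfies 2.1(b), because it is cut out by a linear inequality and $\Sigma^+$ agrees with $\Delta_A^+$ below $\operatorname{ht}\zeta$.

If $\#I\ge3$, a sum of two distinct elements of $I$ has height less than $\operatorname{ht}\zeta$. So $I$ satisfies 2.1(a) for the same reason. Then $I=N(w)$, contrary to (K3).

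If $\#I=2$, then 2.1(b) and (K2) force $I=\{\beta_i,\beta_j+k\beta_i\}$. By (K1) and (2.3), $\zeta\in\Sigma^+$. This contradicts Lemma 1.2, and the claim is proved.

Thus $\Delta_A^+=\Sigma^+$ is finite, $\Sigma$ is a root system with Weyl group $W_A$, and $f=D$. The support of $F$ consists of the points $v_C-|N(w)|=wv_C$. □

## 3. Decomposably-generated modules and symmetric spaces

Let $\Phi$ be a non-degenerate invariant symmetric form on $\mathfrak g$. Define $[\ ,\ ]:V\times V\to\mathfrak g$ by $\Phi([u,v],X)=(X\cdot u,v)$. The following criterion is due to Kostant [Ko, §1].

**3.1 Lemma.** *This bracket makes $\mathfrak g\oplus V$ a Lie algebra if and only if the Casimir element of $\Phi$ acts on $Spin(V)$ by a scalar.*

*Proof.* Let $\omega_i\in\wedge^2V$ be the images in the Clifford algebra of an orthonormal basis of $\mathfrak g$. The Casimir element acts as $\sum\omega_i^2=\sum\omega_i\wedge\omega_i+\text{const}$. The even Clifford algebra acts faithfully on $Spin(V)$. Hence the action is scalar if and only if $\sum\omega_i\wedge\omega_i=0$.

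Up to a non-zero factor, this 4-form is
$$\Phi([v_1,v_2],[v_3,v_4])+\Phi([v_2,v_3],[v_1,v_4])+\Phi([v_3,v_1],[v_2,v_4]).$$
Its vanishing is the Jacobi identity for three elements of $V$. The other cases of the Jacobi identity hold automatically [Pan, 1.5]. □

**3.2 Proof of Theorem A.**

(1)⇔(2). We have $\dim(\wedge^\bullet V)^{\mathfrak g}=2^{m(0)}\sum n_\lambda^2$, and $n_\lambda=1$ for every extreme weight $\lambda$.

(1)⇒(3). The group of linear automorphisms of $\Sigma$ is finite and contains both $W$ and $W_A$. Choose a rational positive definite form on $E$ invariant under this group. Being $W$-invariant, it is induced by a non-degenerate invariant form on $\mathfrak g$. The corresponding Casimir element acts on $V_\lambda$ by $\|\lambda+\rho\|^2-\|\rho\|^2$. By Theorem 2.2, this number is the same for all constituents of $Spin_0(V)$.

(3)⇒(4). By Lemma 3.1, $\mathfrak g\oplus V$ is a $\mathbb Z_2$-graded Lie algebra. Let $\mathfrak a_0\oplus\mathfrak a_1$ be a graded abelian ideal. Then $\mathfrak a_0$ is central in $\mathfrak g$, so it acts semisimply on $V$. It also acts nilpotently, whence $\mathfrak a_0=0$. Now $[\mathfrak a_1,V]=0$, which means that $\mathfrak a_1\subset V^{\mathfrak g}=0$. So the radical is zero.

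(4)⇒(1). This is Panyushev's theorem; here is a short argument. Use the restrictions of the Killing form of $\mathfrak g\oplus V$ as the forms on $\mathfrak g$ and $V$. This does not change $\operatorname{ch}Spin_0(V)$, and the induced form on $E$ is positive definite. By Lemma 3.1, the support of $F$ lies on a sphere. Hence $F$ is convex. □

## 4. Tests for multiplicity freeness

We say that $V$ *has (MF)* if $Spin_0(V)$ is multiplicity free. An irreducible module $M$ is *skew-multiplicity-free* if each $\wedge^jM$ is multiplicity free. Restriction to Levi subalgebras is used below as in [Ho].

**4.1 Lemma.** *Suppose $V$ has (MF).*

(a) *Every orthogonal submodule of $V$, and every $\mathfrak g_P$-module $V_P$, has (MF).*

(b) *Property (MF) persists if $\mathfrak g$ is enlarged inside $\mathfrak{so}(V)$ without changing $m(0)$.*

(c) *An irreducible submodule $M\subset V_P$ on which the centre of $\mathfrak g_P$ acts non-trivially is skew-multiplicity-free.*

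(d) *Grade $V$ and $\mathfrak g$ by some $\xi\in E^*$. Then the virtual $\mathfrak g_0$-module*
$$Spin_0(V_0)\otimes\wedge^\bullet V_{>0}\otimes\textstyle\sum_j(-1)^j\wedge^j\mathfrak g_{>0}$$
*has multiplicities $0,\pm1$. For an integer grading, its part of degree one is $Spin_0(V_0)\otimes(V_1-\mathfrak g_1)$.*

(e) *A non-zero weight not proportional to a root has multiplicity one. If $P=\mathbb R\alpha$ for a root $\alpha$, then $V_P$ is the sum of a trivial module and at most two modules $R_{2d}$.*

*Proof.* Part (a) follows from Section 1 and the identity $Spin_0(V'\oplus V'')=Spin_0(V')\otimes Spin_0(V'')$. In (b), the new $Spin_0$ restricts to the old one. In (c), $M\oplus M^*\subset V_P$, and $Spin_0(M\oplus M^*)$ is $\wedge^\bullet M$ up to a character. In (d), the character times the Weyl denominator of $\mathfrak g_0$ is $\pm F$ times a monomial.

For (e), if a line $P$ contains no root, a repeated factor of $F_P$ produces a coefficient at least 2. On a root line, modules $R_d$ with $d$ odd occur in pairs, and $Spin_0(2R_d)=\wedge^\bullet R_d$ has two invariants. Finally, $R_a\otimes R_b\otimes R_c$ contains $R_{a+b+c-2}$ twice if $a,b,c>0$. □

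We use two known classifications, both up to automorphisms. A subscript $0$ on a symmetric or exterior power denotes its highest component.

**(W)** ([Ho, 4.6.3], [TZ]) The non-trivial self-dual irreducible modules of simple Lie algebras whose non-zero weights have multiplicity one are as follows.

- With $m(0)\le1$: the tautological modules $O_n$ and $Sp_{2n}$; $R_d$; $G_7$; $\wedge^j\Bbbk^{2j}$; $\mathrm{spin}_N$ for $N\not\equiv2\pmod4$; $\wedge^3_0Sp_6$; the 56-dimensional module of $\mathbf E_7$.
- With $m(0)\ge2$: the adjoint modules in rank at least 2; the little adjoint modules of $\mathbf C_n$ ($n\ge3$) and $\mathbf F_4$; $\mathcal S^2_0O_n$ ($n\ge5$); $\wedge^4_0Sp_8$. All of these are isotropy representations of symmetric spaces.

**(S)** ([Ho, 4.7.1], [Pe]) The irreducible skew-multiplicity-free modules are as follows, where $\Bbbk^n$ is the tautological $\mathfrak{sl}_n$-module.

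- For simple algebras: $\Bbbk^n$, $\mathcal S^2\Bbbk^n$, $\wedge^2\Bbbk^n$, $O_n$, $Sp_{2n}$, $R_d$ ($d\le6$), $\mathcal S^3\Bbbk^3$, $\wedge^3\Bbbk^6$, $\wedge_0^3Sp_6$, $\mathrm{spin}_N$ ($N=7,9,10,12$), and the smallest modules of $\mathbf G_2,\mathbf E_6,\mathbf E_7$.
- Otherwise: $\Bbbk^m\otimes\Bbbk^n$, $\Bbbk^2\otimes O_n$, $\Bbbk^3\otimes O_{2n+1}$, $\Bbbk^n\otimes Sp_4$.

## 5. Tensor products with a tautological module

Let $B$ be an irreducible self-dual $\mathfrak b$-module with one-dimensional weight spaces. Let $\mathfrak c=\mathfrak{so}(B)$ or $\mathfrak{sp}(B)$, of rank $l$. Let $T=O_n$ ($n\ge3$) or $T=Sp_n$, of the same kind as $B$.

For $\lambda=(\lambda_1\ge\dots\ge\lambda_l\ge0)$, write $[\lambda]$ for the simple $\mathfrak c$-module of highest weight $\lambda$. If $\mathfrak c=\mathfrak{so}_{2l}$ and $\lambda_l>0$, we let $[\lambda]$ be instead the sum of the two modules with last coordinate $\pm\lambda_l$.

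**5.1 Lemma.** *$T\otimes B$ has (MF) if and only if $[\lambda]$ is multiplicity free over $\mathfrak b$ for all $\lambda$ with $\lambda_1\le n/2$ and $\lambda_i\equiv n/2\pmod{\mathbb Z}$. In particular, failure for $n$ implies failure for $n+2$.*

*Proof.* This is skew Howe duality. With $\mathfrak c$ in place of $\mathfrak b$, the module $T\otimes B$ is the isotropy representation of a Grassmannian. So the highest weights of its $Spin_0$ are the extreme ones.

Take a generic dominant functional, with coordinates $y_i$ on the side of $B$. The $i$-th coordinate of the extreme weight on that side is, up to sign, half the number of weights of $T$ that are smaller than $y_i$ in absolute value. The same rule holds with $T$ and $B$ interchanged. Hence $Spin_0(T\otimes B)=\bigoplus X_\lambda\otimes[\lambda]$, summed over the stated $\lambda$. Here the $X_\lambda$ are non-zero, multiplicity free and pairwise disjoint. Now restrict to $\mathfrak b$. □

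We shall twice use Kostant's branching formula [GW, 8.2.1]. For compatible positive systems, the $\mathfrak b$-module of highest weight $\lambda-\zeta$ occurs in the simple $\mathfrak c$-module of highest weight $\lambda$ with multiplicity
$$\sum_w\varepsilon(w)\,p\bigl(\zeta+w(\lambda+\rho)-(\lambda+\rho)\bigr).\tag{5.2}$$
Here $w$ and $\rho$ refer to $\mathfrak c$, all weights are restricted to $\mathfrak b$, and $p$ is the partition function of the positive weights of $\mathfrak c/\mathfrak b$.

**5.3 Lemma.** *For $B=\mathrm{spin}_7$, the module $[\lambda]$ fails to be multiplicity free if and only if $\lambda_4$ is a positive integer and $\lambda_1-\lambda_2,\ \lambda_2-\lambda_3\ge\lambda_4$.*

*Proof.* By triality, we are restricting from $\mathfrak{so}_8$ to the standard $\mathfrak{so}_7$. For a simple module this restriction is multiplicity free and is given by interlacing. So let $t=\lambda_4>0$. Put $a=\lambda_1-\lambda_2$, $b=\lambda_2-\lambda_3$, $c=\lambda_3-t$ and $z=(a+c)/2$. After triality, and up to the sign of the last entry, the two highest weights are
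$$(z+b+c+2t,\ z+b,\ z,\ |a-c|/2),\qquad(z+b+c+t,\ z+b+t,\ z+t,\ |a-c-2t|/2).$$
A common interlacing weight exists exactly when $t$ is an integer, $t\le b$ and $t\le a$. □

**5.4 Proposition.** *Let $\mathfrak b$ be simple and $\mathfrak b\neq\mathfrak c$. Then $T\otimes B$ has (MF) exactly in the following cases.*

| $B$ | $n=\dim T$ |
|---|---|
| $R_3$ | $2,4,6$ |
| $R_4,\ G_7$ | $3,4$ |
| $\mathrm{spin}_7$ | $4$, or odd |
| $R_5,\ R_7,\ \wedge^3_0Sp_6,\ \wedge^3\Bbbk^6,\ \mathrm{spin}_{12}$, the 56 of $\mathbf E_7$ | $2$ |

*Proof.* We go through the first part of (W).

**1. Reduction by (S).** Let $B'\subset B$ be irreducible under a maximal Levi subalgebra whose centre acts non-trivially on $B'$. Choose $\xi$ equal to $-1$ on $B'$, to $1$ on one or two coordinates of $T$, and to $0$ on its other coordinates. By 4.1(c), $B'$ is skew-multiplicity-free, and so is $\Bbbk^2\otimes B'$ if $n\ge4$.

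Taking $B'=\wedge^j\Bbbk^{2j-1}$ and $\mathrm{spin}_{N-2}$ excludes $\wedge^j\Bbbk^{2j}$ for $j\ge4$ and $\mathrm{spin}_N$ for $N\ge13$. For $n\ge4$ we also exclude
$$\wedge_0^3Sp_6,\quad\wedge^3\Bbbk^6,\quad\mathrm{spin}_9,\quad\mathrm{spin}_{11},\quad\mathrm{spin}_{12},\quad 56,$$
using $B'=\mathcal S^2\Bbbk^3,\ \wedge^2\Bbbk^5,\ \mathrm{spin}_7,\ \wedge^2\Bbbk^5,\ \mathrm{spin}_{10},\ 27$, respectively. For $n=2$, the last four modules in the table give the quaternionic symmetric spaces of $\mathbf F_4,\mathbf E_6,\mathbf E_7,\mathbf E_8$.

**2. $B=\mathrm{spin}_7$.** By Lemma 5.3, a bad $\lambda$ is integral with $\lambda_1\ge3$, and $(3,2,1,1)$ is bad.

**3. $B=\mathrm{spin}_9$, $n=3$.** Take $\xi=(1;1,1,0,0)$ and $P=\ker\xi$. Then $V_P=(Sp_2\otimes Sp_4)\oplus M\oplus M^*$, where $M$ is the same $Sp_4$ twisted by a character. The module $Spin_0(Sp_2\otimes Sp_4)$ contains $Sp_2\otimes Sp_4$. Since $Sp_4\otimes\wedge^2Sp_4$ contains $Sp_4$ twice, (MF) fails.

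**4. $B=\mathrm{spin}_{11}$, $n=2$.** Regard $B$ as $\mathrm{spin}_{12}$, and label a weight by the positions of its minus signs. Let
$$J=\{\varnothing,56,46,45,36,35,26,25,34\}.$$
Both $J\cup\{16\}$ and $J\cup\{24\}$ span isotropic subspaces stable under a Borel subalgebra of $\mathfrak{so}_{12}$. So $[1^{10}]$ has the $\mathfrak{so}_{12}$-highest weights $(4,3,2,2,1,0)$ and $(5,2,2,1,1,1)$. Both are interlaced by $(3,2,2,1,1)$, and (MF) fails.

**5. $B=R_d$, $d\ge5$.** For $n=2$ we have $[1^j]=\wedge^jB-\wedge^{j-2}B$. For $j\ge2$ these modules are
$$\langle8,4\rangle,\ \langle9,3\rangle\quad(d=5);\qquad\langle12,8,4\rangle,\ \langle15,11,9,5,3\rangle,\ \langle16,10,8,4\rangle\quad(d=7).$$
For $d\ge9$, the Cayley–Sylvester formula shows that $R_{4d-24}$ occurs $9-6=3$ times in $\wedge^4B$, while $\wedge^2B$ is multiplicity free.

For $n=4$, the module $[2,1]=\mathcal S_{21}B-B$ contains $R_{3d-8}$ twice; here $\mathcal S_{21}$ is the Schur functor.

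For $n=3$, apply 4.1(d) to the grading by the root of $\mathfrak{so}_3$. If $d\ge8$, then $Spin_0(B)\supset\langle t,t-6\rangle$, where $t$ is its largest weight. So $Spin_0(B)\otimes(B-R_0)$ contains $R_{t+d-6}$ at least twice. If $d=6$, the part of degree two is $Spin_0(B)\otimes(\wedge^2B-B)=\langle6,0\rangle\otimes\langle10,2\rangle$, which contains $R_{10}$ twice.

**6. $B=R_3,R_4$.** Here $\mathfrak b$ is principal in $\mathfrak{sp}_4\simeq\mathfrak{so}_5$. In terms of $\mathfrak{sp}_4$-partitions $(p,q)$, we must test $p\le n/2$ for $R_3$. For $R_4$ we must test $p+q\le n$ with $p+q\equiv n\pmod2$. The restrictions are
$$\begin{array}{llll}
[1]=\langle3\rangle,&[1,1]=\langle4\rangle,&[2]=\langle6,2\rangle,&[2,1]=\langle7,5,1\rangle,\\
{}[2,2]=\langle8,4\rangle,&[3]=\langle9,5,3\rangle,&[3,1]=\langle10,8,6,4,2\rangle,&[3,2]=\langle11,9,7,5,3\rangle,\\
{}[3,3]=\langle12,8,6,0\rangle,&[4]=\langle12,8,6,4,0\rangle.
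\end{array}$$
The modules $[4,1]$ and $[4,2]$ have dimensions 64 and 81 and largest weights 13 and 14. Multiplicity free modules with these largest weights, and all weights of one parity, have dimension at most 56 and 64. This gives the stated ranges.

**7. $B=G_7$.** The non-trivial $[\lambda]$ with $\lambda_1\le2$ are multiplicity free. By dimensions (see [MP]), the branchings for $n=3$ are
$$7{+}1,\quad27{+}14{+}7,\quad64{+}27{+}14{+}7,\quad77{+}27{+}7{+}1.$$
For $n=4$ they are
$$7,\quad14{+}7,\quad27{+}7{+}1,\quad27,\quad64{+}27{+}14,\quad77{+}64{+}27{+}14{+}7,$$
$$77{+}64{+}27,\quad189{+}77{+}64{+}27{+}14{+}7,\quad182{+}77{+}27{+}7{+}1.$$

For $n=5,6$ a regular $\lambda$ occurs, namely $(\frac52,\frac32,\frac12)$ or $(3,2,1)$. The simple roots of $\mathfrak{so}_7$ restrict to $a,b,a$, where $a,b$ are the short and long simple roots of $\mathbf G_2$. The positive weights of $\mathfrak c/\mathfrak b$ are $a$, $a+b$, $2a+b$. For $\zeta=2a+b$, only $w=1$ contributes to (5.2), and $p(\zeta)=2$. □

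## 6. The classification

We now prove Theorem B. Since $V$ is faithful, irreducible and orthogonal, $\mathfrak g$ is semisimple. Isotropy representations of symmetric spaces have (MF) by Theorem A. We determine which other modules have it.

**Step 1: $\mathfrak g$ is simple and $m(0)>0$.**

For $V=R_{2d}$, up to a monomial, $F=(1-q)\prod_{i=1}^d(1+q^i)$. Expanding shows that all coefficients are $0,\pm1$ for $d\le8$. For $d\ge9$, the coefficient of $q^9$ is $8-6=2$.

Let the rank be at least 2, and let $V$ have (MF). The weights lie in the root lattice. Among non-zero weights, the short dominant root $\theta_s$ has the largest multiplicity, and $m(\theta_s)\le2$ by 4.1(e). We show that $m(\theta_s)=2$ is impossible.

In rank two, grade by the coefficient of one simple root, so that $\mathfrak g_0$ contains a short root. If that root has multiplicity 2, then $V_0$ has two non-trivial summands. Hence $Spin_0(V_0)\supset\langle c,c-2\rangle$ for some $c\ge2$. By 4.1(d),
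$$V_1-\mathfrak g_1\ \text{ cannot equal }R_q\text{ with }q>0.\tag{$*$}$$

- *Types other than $\mathbf B_n$ and $\mathbf G_2$.* Pass to $V_P$, where $P$ is spanned by a Levi subsystem $\mathbf A_2$ of short roots. In $V_1$, the weight $\alpha_1+\alpha_2$ has multiplicity 2. By 4.1(e), the weight $\alpha_1+2\alpha_2$ has multiplicity at most 1. So $V_1=\langle q,1\rangle$ with $q$ odd, and $\mathfrak g_1=R_1$. This contradicts $(*)$.

- *Type $\mathbf G_2$.* The multiplicity $m(\theta_s)$ does not decrease when a dominant element of the root lattice is added to the highest weight. For the modules of dimensions $7,14,27,64,77,77$ it equals $1,1,2,4,4,3$. Only the 27 remains. There $V_1=\langle3,1\rangle$ and $\mathfrak g_1=R_3$, contrary to $(*)$.

- *Type $\mathbf B_2$.* The $\mathfrak{so}_5$-highest weights $(2,1)$, $(3,3)$, $(5,0)$ have $m(\theta_s)=3$. So only $(2,2)$, $(3,0)$, $(4,0)$ remain. For $(2,2)$ we have $V_1-\mathfrak g_1=R_4$, contrary to $(*)$. For $(3,0)$, the degree one part $\langle7,5,1\rangle\otimes(R_4-R_2+R_0)$ contains $R_5$ twice. For $(4,0)$, the module $Spin_0(V_0)=\langle10,4\rangle\otimes R_3$ contains $R_7$ twice.

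- *Type $\mathbf B_n$, $n\ge3$.* Apply the previous case to the summands of $V_P$, where $P=\mathbb R\varepsilon_1+\mathbb R\varepsilon_2$. It shows that $2\varepsilon_1+\varepsilon_2$ is not a weight. Hence $V$ is $\mathcal S_0^2O_{2n+1}$ or $\wedge^jO_{2n+1}$ with $j\le n$. Among these, $m(\theta_s)=2$ only for $\wedge^3O_7=\mathcal S^2_0\,\mathrm{spin}_7$. This module has the same $m(0)$ as $\mathcal S_0^2O_8$, and $Spin_0(\mathcal S^2_0O_8)=[4,3,2,1]$ by [Pan, §6]. Lemma 5.3 excludes it.

Thus $V$ occurs in (W). The only non-symmetric possibility is $G_7$, and $Spin_0(G_7)=G_7\oplus\Bbbk$.

**Step 2: if $\mathfrak g$ is not simple and $V$ has (MF), then all weight spaces are one-dimensional.**

Write $V=A\otimes B$, where $B$ is a module over a simple ideal $\mathfrak b$. By 4.1(e), the non-zero weights of $B$ have multiplicity one. Suppose its zero weight has multiplicity at least 2. Applying 4.1(e) to the weights $(\mu,0)$, we see that this multiplicity is exactly 2 and that some $V_P$ contains $R_{2d}\otimes B$ with $d\ge1$.

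By (W), $B$ is an adjoint module of rank 2, or one of
$$\mathcal S_0^2O_5,\quad\mathcal S_0^2O_6,\quad\wedge^2_0Sp_6,\quad\wedge_0^4Sp_8,\quad\text{the 26 of }\mathbf F_4 .$$
Restriction to a plane reduces the last four to the adjoint module of $\mathfrak{sl}_3$. In the remaining cases $Spin_0(B)=V_\Lambda$ with $\Lambda$ regular [Pan, §§2–3].

Grade $R_{2d}\otimes B$ by the root of $\mathfrak{sl}_2$. The part of degree two in 4.1(d) is $V_\Lambda\otimes X$, where $X=\wedge^2B-B$ if $d=1$ and $X=\wedge^2B$ otherwise. Take $\mu$ to be

- the highest root, for the adjoint modules of $\mathbf A_2$ and $\mathbf B_2$;
- $2\theta_s$, for the adjoint module of $\mathbf G_2$;
- $2\varepsilon_1+\varepsilon_2$, for $\mathcal S_0^2O_5$.

In each case $\mu$ has multiplicity 2 in $\wedge^2B-B$. Moreover, $\mu+2\alpha_i$ is not a weight of $\wedge^2B$ or $B$ for any simple root $\alpha_i$.

For any module $Y$, the multiplicity of $V_{\Lambda+\mu}$ in $V_\Lambda\otimes Y$ is the dimension of the subspace of $Y^\mu$ killed by all $e_i^{\Lambda(\alpha_i^\vee)+1}$. For $Y=\wedge^2B$ and $Y=B$ this subspace is all of $Y^\mu$. So $V_{\Lambda+\mu}$ occurs at least twice in $V_\Lambda\otimes X$, a contradiction.

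By 4.1(a,b), we may now replace any tensor factor by the tautological module of the same dimension and kind. We may then lower that dimension by 2. Both operations preserve (MF).

**Step 3: two simple ideals.**

If both factors are tautological, $V$ is symmetric. If exactly one is, Proposition 5.4 applies. It gives the entries of Table 1 and symmetric cases, including $R_1\otimes R_3$.

If neither is tautological, each factor must occur in Proposition 5.4 with $n$ equal to the dimension of the other. This leaves only $R_3\otimes R_3$. By the proof of Lemma 5.1, its $Spin_0$ is the sum of
$$R_0\otimes\langle8,4\rangle,\qquad R_3\otimes\langle7,5,1\rangle,\qquad R_4\otimes\langle6,2\rangle$$
and the three modules obtained by interchanging the factors. It is multiplicity free.

**Step 4: at least three simple ideals.**

The module $O_p\otimes O_q\otimes O_r$ with $p,q,r\ge3$ never has (MF). Let $x,y,z$ be non-zero weights of the three factors. If $p$ is even, take $P$ spanned by $x$ and the weights of the other two factors. Then 4.1(c) makes $O_q\otimes O_r$ skew-multiplicity-free, contrary to (S). If $p,q,r$ are all odd, the weights $x-y$, $y-z$, $x-z$ lie in a plane $P$ without roots. One of them is the sum of the other two, so $F_P$ has a coefficient at least 2.

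Pairing the symplectic factors, we see that $V$ has either four symplectic factors, or two symplectic factors and one orthogonal factor. If all the symplectic factors are $Sp_2$, then $V$ is $O_4\otimes O_4$ or $O_4\otimes B$ with $\mathfrak b$ simple. These are symmetric or covered by Proposition 5.4.

Otherwise we use the fact that the following four modules do not have (MF). We write $R_{ij}$ for $R_i\otimes R_j$.

- $Sp_4\otimes(Sp_2\otimes O_4)$. For $B=Sp_2\otimes O_4$, the module $\mathcal S_{21}B$ contains $Sp_2\otimes(\mathcal S^3O_4\oplus\mathcal S_{21}O_4\oplus\wedge^3O_4)$, hence three copies of $B$. So $[2,1]$ contains $B$ twice.

- $Sp_4\otimes Sp_4\otimes O_3$. Apply 4.1(c) and (S) to $M=\Bbbk^2\otimes\Bbbk^2\otimes O_3$.

- $Sp_6\otimes(Sp_2\otimes O_3)$. Here $\mathcal S^2B=R_{24}+R_{20}+R_{02}$, and $[3,1]=\wedge^2\mathcal S^2B-\mathcal S^2B$ contains $R_{24}$ twice.

- $O_5\otimes(Sp_2\otimes Sp_4)$. Here $\mathfrak b=\mathfrak{so}_3\oplus\mathfrak{so}_5$ and $\mathfrak c/\mathfrak b=O_3\otimes O_5$. Choose the ordering $y_1>x>y_2>0$ of the standard coordinates. The simple roots of $\mathfrak{so}_8$ then restrict to $y_2,\ x-y_2,\ y_2,\ y_1-x$. Take $\lambda=(\frac52,\frac32,\frac12,-\frac12)$, whose Dynkin labels are $(1,1,1,0)$, and $\zeta=x$. Only $w=1$ contributes to (5.2), and $p(x)=2$.

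What remains is $Sp_4\otimes B$ and $R_3\otimes B$, with $B=Sp_2\otimes O_3$. The non-trivial $\mathfrak{sp}_6$-modules with $\lambda_1\le2$ restrict as follows:
$$\begin{aligned}
&[1]=R_{12},\quad[1,1]=R_{22}+R_{04},\quad[1,1,1]=R_{30}+R_{14},\quad[2]=R_{24}+R_{20}+R_{02},\\
&[2,1]=R_{34}+R_{32}+R_{16}+R_{14}+R_{12}+R_{10},\\
&[2,1,1]=R_{42}+R_{26}+R_{24}+R_{22}+R_{06}+R_{02},\\
&[2,2]=R_{44}+R_{40}+R_{26}+R_{24}+R_{22}+R_{08}+R_{04}+R_{00},\\
&[2,2,1]=R_{52}+R_{36}+R_{34}+R_{32}+R_{18}+R_{16}+R_{14}+R_{12},\\
&[2,2,2]=R_{60}+R_{44}+R_{28}+R_{24}+R_{20}+R_{06}.
\end{aligned}$$
The last five follow from the Clebsch–Gordan rule and the identities
$$[1]\otimes[1,1]=[2,1]+[1,1,1]+[1],\qquad[1]\otimes[1,1,1]=[2,1,1]+[1,1],$$
$$\mathcal S^2[1,1]=[2,2]+[1,1]+[0],\qquad[1,1]\otimes[1,1,1]=[2,2,1]+[2,1]+[1],$$
$$\mathcal S^2[1,1,1]=[2,2,2]+[2].$$
Hence $Sp_4\otimes B$ has (MF).

In Lemma 5.1, the modules $[1]$ and $[2,1]$ are paired with the $\mathfrak{sp}_4$-modules $[3,2]$ and $[2,1]$. Both of the latter contain $R_7$ under the principal $\mathfrak{sl}_2$. So $Spin_0(R_3\otimes B)$ contains $R_7\otimes R_{12}$ twice, where again $R_{12}=R_1\otimes R_2$.

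**Step 5: $\mathfrak g$ is simple and $m(0)=0$.**

By 4.1(e), no weight is proportional to a root, and all weights have multiplicity one. By (W), $V$ is $O_{2n}$, $\wedge^{2j}\Bbbk^{4j}$, or $\mathrm{spin}_N$ with $N\equiv0,\pm1\pmod8$.

The modules $O_{2n}$, $\wedge^4\Bbbk^8$, $\mathrm{spin}_9$ and $\mathrm{spin}_{16}$ are symmetric. The module $\mathrm{spin}_7$ has (MF), by Lemma 5.3 with $\lambda=(\frac12,\frac12,\frac12,\frac12)$.

In all other cases, delete the fourth node of the Dynkin diagram and let $P$ be spanned by the remaining simple roots. Then $V_P$ is $O_6\otimes\wedge^{2j-2}\Bbbk^{4j-4}$ or $O_6\otimes\mathrm{spin}_{N-8}$, and the second factor is not tautological. Proposition 5.4 excludes these. This proves Theorem B. □

**6.1 Remark.** A reducible orthogonal module that is not an orthogonal direct sum has the form $M\oplus M^*$, with $M$ irreducible and not orthogonal. If the centre of $\mathfrak g$ acts non-trivially, it has (MF) exactly when $M$ occurs in (S).

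If the centre acts trivially, it never has (MF). Indeed, if $M$ has no zero weight, then $\wedge^\bullet M$ has two invariants. If $M$ has a zero weight, then it is not self-dual. So some simple ideal of type $\mathbf A$, $\mathbf D$ or $\mathbf E$ and rank at least 2 has roots of multiplicity at least 2 in $M\oplus M^*$. This is excluded by 4.1(e) and the $\mathbf A_2$ argument of Step 1.

Thus property (MF) is decided for all orthogonally indecomposable modules. We do not settle it for orthogonal direct sums. That problem contains the reducible case of [Pe], and for a torus it asks for all sets of characters with distinct subset sums. Theorem A, in contrast, needs no indecomposability assumption.
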